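\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\defeq}{\overset{\textup{\tiny def}}{=}}

\title{\textbf{A short proof of the recurrence criterion for a multi-excited random walk on a regular tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Basdevant and Singh (2009) on the recurrence and transience of a cookie random walk on a regular tree. The proof covers the whole statement, including the critical case, positive recurrence, monotonicity and cookies of strength zero. Both recurrence assertions follow from one first moment estimate, and both transience conditions from one single-type Galton--Watson process. No spectral theory of non-negative matrices is used.
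\end{abstract}

{\small\noindent{\bf A.M.S. Classification.} 60K35, 60J80, 60F20}

\section{Introduction}

An excited random walk chooses each step according to the number of times it has visited its current position. Benjamini and Wilson \cite{BW} considered such a walk on $\Z^d$, with a perturbation at the first visit only, and Zerner \cite{Ze} allowed several perturbed visits, pictured as a pile of cookies at each site. On trees, the study began with Volkov \cite{Vo}. Basdevant and Singh \cite{BS} then determined the phase transition on a regular tree for an arbitrary finite pile, in terms of the spectral radius of an infinite matrix.

Later work has dealt with more general trees but more special piles: digging walks in \cite{CHuK}, once-excited walks in \cite{Hu,LN}, and multi-excited walks with no bias after excitation in \cite{MN}. To our knowledge, the argument of \cite{BS} has remained the only proof of their criterion in its full generality. The purpose of this paper is to give a simpler one. The only limit theorems we need are the central limit theorem for i.i.d.\ variables and the fact that a Galton--Watson process with mean larger than $1$ survives with positive probability.

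\subsection{The model}

Fix $b\geq2$ and let $\T$ be the tree with root $o$ in which each vertex $x$ has $b$ sons $x1,\ldots,xb$. We write $|x|$ for the height of $x$ and $\T^x$ for the set formed by $x$ and its descendants. A loop is attached to $o$, which is regarded as its own father.

A cookie environment is a vector $\C=(p_1,\ldots,p_M\,;q)\in[0,1)^M\times(0,1)$, and we set $p_n\defeq q$ for $n>M$. The $\C$ cookie random walk $X$ starts at $o$. On its $n$th visit to a vertex (time $0$ counts as a visit), it moves to the father with probability $1-p_n$ and to any given son with probability $p_n/b$. The walk is \emph{recurrent} if it visits every vertex infinitely often a.s., and \emph{transient} if $|X_n|\to\infty$ a.s. It is \emph{positive recurrent} if, for each $k$, the time of its $k$th return to $o$ has finite mean.

\begin{defi}\label{def}
A stack is a sequence $(\xi_n)_{n\geq1}$ of independent symbols in $\{0,\ldots,b\}$ with
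\[
\P\{\xi_n=0\}=1-p_n,\qquad \P\{\xi_n=a\}=p_n/b\quad(1\leq a\leq b).
\]
Let $F_a(i)$ be the number of symbols $a$ preceding the $i$th zero, with $F_a(0)=0$, and write $F=F_1$. The cookie environment matrix $P=(p(i,j))_{i,j\geq0}$ is given by
\[
p(i,j)\defeq\P\{F(i)=j\}.
\]
\end{defi}

Denote by $p^{(n)}(i,j)$ the entries of $P^n$. The irreducible classes of $P$ are the classes of mutually accessible states, among those states to which a return is possible. The spectral radius of the restriction of $P$ to a class is the exponential growth rate of $p^{(n)}(k,k)$, where $k$ is any state of the class. As in \cite{BS}, $\lambda=\lambda(\C)$ is the largest of these radii, the absorbing class $\{0\}$ being left out. In other words,
\begin{equation}\label{deflambda}
\lambda=\sup_{k\geq1}\,\limsup_{n\to\infty}\,p^{(n)}(k,k)^{1/n}.
\end{equation}

\begin{theo}[{\bf Basdevant and Singh \cite[Theorem 1.2]{BS}}]\label{main}
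For every cookie environment $\C$, the matrix $P$ has finitely many irreducible classes, and the following hold.
\begin{itemize}
\item[\textup{(a)}] The walk is recurrent when $q<\frac{b}{b+1}$ and $\lambda\leq\frac1b$. It is positive recurrent when $q<\frac{b}{b+1}$ and $\lambda<\frac1b$.
\item[\textup{(b)}] The walk is transient when $q\geq\frac{b}{b+1}$ or $\lambda>\frac1b$.
\item[\textup{(c)}] Let $\C\leq\tilde\C$ coordinatewise. Then transience for $\C$ implies transience for $\tilde\C$, and recurrence for $\tilde\C$ implies recurrence for $\C$.
\end{itemize}
\end{theo}

\subsection{Comparison with earlier arguments}

We keep the starting point of \cite{BS}. The numbers of crossings of the edges are encoded by a branching Markov chain $L$, whose values along a ray form a Markov chain $Z$ with matrix $P$. The coupling behind (c) and the comparison of $F$ with a sum of geometric variables also come from that paper. The simplifications are as follows.

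\begin{itemize}
\item \emph{Recurrence.} The proof in \cite{BS} determines the block structure of $P$, shows that $Z$ is absorbed, and controls the way it leaves the infinite class. It then builds a supermartingale from the sub-invariant vectors of Vere-Jones \cite{VJ}. Positive recurrence takes a separate argument with moment bounds. We replace all of this by one observation (Lemma \ref{key}): if $Z$ is killed when it falls below its \emph{starting point}, its mean at time $n$ is $O(\lambda^n)$. An induction on the starting point then gives both parts of (a).

\item \emph{Transience.} For $\lambda>1/b$, the proof in \cite{BS} uses the approximation of an infinite matrix by finite ones and the survival criterion for multi-type branching processes. For $q\geq b/(b+1)$, it computes left and right eigenvectors for the digging walk and applies a further criterion from \cite{VJ}. We only check that $b^n\P_k\{Z_n\geq k\}>1$ for some $n,k\geq1$. This is immediate in the first case. In the second, it holds with $n=2$ by the central limit theorem.

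\item \emph{The $0$--$1$ law.} We define $L$ and $X$ from the same stacks. The reflected walks of \cite{BS} are then unnecessary, and the $0$--$1$ law reduces to the equation $r=r^b$.
\end{itemize}

Several of our tools are borrowed. Lemma \ref{time} is the tree version of a pathwise comparison on $\Z$ due to Kosygina and Zerner \cite{KZ}, in the form given by Amir, Berger and Orenshtein \cite{ABO}. The exchange of zeros and ones in Section \ref{secq} is the duality used in \cite{ABO}. Embedding a Galton--Watson process is a classical route to transience on trees, \emph{c.f.} \cite{LP,CHoK}. Drift inequalities such as (\ref{drift}) are standard for absorbed Markov chains, \emph{c.f.} \cite{CV}, and Lemma \ref{finite} is a form of the usual extinction-or-explosion argument. We prove everything that we use from these sources.

\medskip

Section \ref{secL} constructs $L$ and derives the $0$--$1$ law and the monotonicity. Section \ref{secP} contains the estimate on $Z$. The proof of the theorem is completed in Section \ref{secproof}.

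\section{The branching Markov chain $L$}\label{secL}

\subsection{Construction from stacks}

Attach an independent stack $(\xi^x_n)_{n\geq1}$ to each $x\in\T$. On its $n$th visit to $x$, the walk reads $\xi^x_n$. It goes to the father of $x$ if this symbol is $0$, and to $xa$ if it is $a\geq1$. This produces a $\C$ cookie random walk. Since $0<q<1$, we may discard a null set and assume that every stack contains every symbol infinitely often. The maps $F^x_a$ associated with the stack at $x$ are then finite and non-decreasing, and they tend to infinity.

For $x\in\T$ and $k\geq0$, define $\ell^x_k$ on $\T^x$ by
\[
\ell^x_k(x)\defeq k,\qquad \ell^x_k(ya)\defeq F^y_a\big(\ell^x_k(y)\big),
\qquad\text{and set}\qquad S^x_k\defeq\sum_{y\in\T^x}\ell^x_k(y).
\]
We omit the superscript when $x=o$. The family $L=(\ell_k(y))_{y\in\T}$ is the branching Markov chain started from $k$. Note that $\ell^x_k$ is non-decreasing in $k$, vanishes for $k=0$, and depends only on the stacks in $\T^x$. Moreover, $S^x_k$ has the law of $S_k$, and
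\begin{equation}\label{flow}
\ell_k(y)=\ell^x_{\ell_k(x)}(y)\qquad\text{for }y\in\T^x.
\end{equation}

Let $\sigma_k\leq\infty$ be the time at which $X$ completes its $k$th crossing of the loop at the root.

\begin{lem}\label{time}
For every $k\geq1$, we have $\sigma_k=2S_k-k$, where both sides may be infinite.
\end{lem}

\begin{proof}
Consider the first $t$ steps of the walk, where $t\leq\sigma_k$ is finite. Put $N(o)=k$ and, for $x\neq o$, let $N(x)$ count the steps to $x$ from its father. For $x\neq o$, one such step is needed before the first reading at $x$, and another one after each zero before the reading can resume. Hence the stack at $x$ is not read beyond its $N(x)$th zero (and is not read at all if $N(x)=0$). The same is true at $o$ because $t\leq\sigma_k$. Counting the symbols read, we get
\begin{equation}\label{count}
N(xa)\leq F^x_a(N(x))\qquad\text{and}\qquad t\leq\sum_{x\neq o}N(x)+\sum_{x}N(x).
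\end{equation}
By induction on the height, $N\leq\ell_k$, so that $t\leq2S_k-k$. This proves the lemma when $\sigma_k=\infty$.

If $\sigma_k<\infty$, take $t=\sigma_k$. The walk has just crossed the loop. Thus exactly $N(x)$ zeros have been read at each vertex $x$, and the last symbol read there, if any, is a zero. The inequalities in (\ref{count}) are therefore equalities, $N=\ell_k$ and $t=2S_k-k$.
\end{proof}

\subsection{The $0$--$1$ law}

\begin{prop}[{\bf $\mathbf 0$--$\mathbf 1$ law}]\label{zeroone}
If $S_k<\infty$ a.s.\ for every $k$, the walk is recurrent. Otherwise, it is transient.
\end{prop}

\begin{proof}
If a vertex is visited infinitely often, its whole stack is read, so its neighbours are also visited infinitely often. Thus either every vertex is visited infinitely often, or $|X_n|\to\infty$. The first alternative occurs exactly when all the $\sigma_k$ are finite. By Lemma \ref{time}, this is the event $R^o$, where
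\[
R^x\defeq\{S^x_k<\infty\text{ for all }k\}.
\]
By (\ref{flow}), $S_k=k+\sum_{a=1}^bS^{oa}_{F^o_a(k)}$. Since $F^o_a(k)$ is finite and tends to infinity with $k$, we obtain $R^o=R^{o1}\cap\dots\cap R^{ob}$. These $b$ events are independent, and each has probability $r\defeq\P\{R^o\}$. Hence $r=r^b$, and $r\in\{0,1\}$.
\end{proof}

\subsection{Monotonicity in the environment}\label{secmono}

\begin{proof}[Proof of Theorem \ref{main} \textup{(c)}]
Realize the stacks as $\xi^x_n=V^x_n\un_{\{U^x_n<p_n\}}$, where the $U^x_n$ are uniform on $[0,1]$, the $V^x_n$ are uniform on $\{1,\ldots,b\}$, and all are independent. Passing from $\C$ to $\tilde\C\geq\C$ only turns some zeros into non-zero symbols. This can only increase the maps $F^x_a$, hence also $\ell_k$ and $S_k$. We conclude with Proposition \ref{zeroone}.
\end{proof}

\section{The matrix $P$ and the killed process $Z$}\label{secP}

\subsection{Elementary properties of $P$}

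We shall use the constants
\[
c\defeq\frac{q}{b(1-q)}\qquad\text{and}\qquad\delta\defeq\min_{n\geq1}(1-p_n)\in(0,1).
\]
The condition $q<b/(b+1)$ is equivalent to $c<1$. Any $j$ given positions of a stack all carry a zero with probability at least $\delta^j$.

\begin{lem}\label{classes}
The matrix $P$ has finitely many irreducible classes, and
\begin{equation}\label{sup}
\lambda=\sup_{k,n\geq1}p^{(n)}(k,k)^{1/n}>0.
\end{equation}
\end{lem}

\begin{proof}
For $i,j>M$, a stack has positive probability of beginning with $i-1$ zeros, then $j$ ones, then a zero. So $p(i,j)>0$. Hence all the states above $M$ lie in a single class, and the supremum in (\ref{sup}) is positive. It agrees with (\ref{deflambda}) because $p^{(nm)}(k,k)\geq p^{(n)}(k,k)^m$ for all $m\geq1$.
\end{proof}

Let $Y_i$ be the number of ones preceding the $i$th zero in the i.i.d.\ sequence $(\xi_n)_{n>M}$, with $Y_0=0$. It is a sum of $i$ independent geometric variables with mean $c$ and generating function
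\[
g(s)=\frac1{1+c-cs},\qquad 0\leq s<1+\frac1c.
\]
The first $M$ symbols of the stack contain at most $M$ zeros and at most $M$ ones. Therefore
\begin{equation}\label{sandwich}
Y_{(i-M)^+}\leq F(i)\leq M+Y_i.
\end{equation}

\subsection{The process $Z$ killed below its starting point}

Fix a ray $o=x_0,x_1,\ldots$ and put $Z_n\defeq\ell_k(x_n)$. This sequence is obtained by applying independent copies of $F$ in succession. Whatever the ray, it is thus a Markov chain with matrix $P$. We write $\P_k$ and $\E_k$ to indicate its starting point $k$.

\begin{lem}\label{key}
Assume that $q<b/(b+1)$. Fix $k\geq1$ and let $A_n\defeq\{Z_0,\ldots,Z_n\geq k\}$. There exists $C_k<\infty$ such that
\[
\E_k[Z_n\un_{A_n}]\leq C_k\lambda^n\qquad\text{for all }n\geq0.
\]
\end{lem}

\begin{proof}
We may assume that $\P\{F(k)\geq k\}>0$, since otherwise $A_n$ has probability zero for $n\geq1$. Let $j\geq k$. If the $k$th one of a stack precedes the $k$th zero and is immediately followed by $j$ zeros, then $F(j)=k$. Hence $p(j,k)\geq\delta^j\,\P\{F(k)\geq k\}>0$, and (\ref{sup}) gives
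\begin{equation}\label{local}
p^{(n)}(k,j)\leq\frac{p^{(n+1)}(k,k)}{p(j,k)}\leq\frac{\lambda^{n+1}}{p(j,k)}\qquad\text{for } j\geq k,\ n\geq0.
\end{equation}

Next, fix $s\in(1,1/c)$. We have $g(s)<s$, because $s(1+c-cs)-1=(s-1)(1-cs)>0$. By (\ref{sandwich}), $\E[s^{F(j)}]\leq s^Mg(s)^j=o(s^j)$ as $j\to\infty$. Since $\lambda>0$, there are finite constants $B$ and $J$ such that
\begin{equation}\label{drift}
\E[s^{F(j)}]\leq\frac\lambda2\,s^j+B\un_{\{j\leq J\}}\qquad\text{for all }j\geq0.
\end{equation}

Put $u_n\defeq\lambda^{-n}\E_k[s^{Z_n}\un_{A_n}]$. Using $A_{n+1}\subset A_n\subset\{Z_n\geq k\}$, the Markov property at time $n$, (\ref{drift}) and then (\ref{local}), we find
\[
u_{n+1}\leq\frac{u_n}2+\frac{B}{\lambda^{n+1}}\sum_{k\leq j\leq J}p^{(n)}(k,j)
\leq\frac{u_n}2+\sum_{k\leq j\leq J}\frac{B}{p(j,k)}.
\]
The last sum is finite and does not depend on $n$, so $(u_n)$ is bounded. The lemma follows because $j\leq s^j/(s-1)$ for all $j\geq0$.
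\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

In view of Section \ref{secmono} and Lemma \ref{classes}, only (a) and (b) are left. They are the content of Propositions \ref{rec}, \ref{posrec}, \ref{trlambda} and \ref{trq}.

\subsection{Proof of recurrence}

\begin{prop}\label{rec}
If $q<b/(b+1)$ and $\lambda\leq1/b$, the walk is recurrent.
\end{prop}

Fix $k\geq1$. Let $K$ be the set of vertices $x$ such that $\ell_k\geq k$ on the whole path from $o$ to $x$, endpoints included. Define
\[
W_n\defeq\sum_{x\in K,\ |x|=n}\ell_k(x),\qquad W\defeq\sum_{n\geq0}W_n.
\]
There are $b^n$ vertices at height $n$, so Lemma \ref{key} reads
\begin{equation}\label{mean}
\E[W_n]\leq C_k(b\lambda)^n.
\end{equation}
Let $\partial K$ be the set of vertices outside $K$ whose father is in $K$. Every vertex outside $K$ belongs to $\T^y$ for some $y\in\partial K$, and $\ell_k\leq k-1$ on $\partial K$. By (\ref{flow}), and since $\sharp K\leq W$,
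\begin{equation}\label{split}
S_k\leq W+\sum_{y\in\partial K}S^y_{k-1},\qquad\sharp\partial K\leq bW.
\end{equation}

\begin{lem}\label{finite}
Under the assumptions of Proposition \ref{rec}, $W<\infty$ a.s.
\end{lem}

\begin{proof}[Proof of Proposition \ref{rec}]
We have $S_0=0$. If $S_{k-1}$ is a.s.\ finite, then so are all the $S^y_{k-1}$, $y\in\T$. By Lemma \ref{finite} and (\ref{split}), $S_k$ is then a.s.\ finite. By induction this holds for every $k$, and Proposition \ref{zeroone} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{finite}]
Each $W_n$ is finite and the events $\{W_n>0\}$ decrease. It is thus enough to show that $\pi_n\defeq\P\{W_n>0\}$ tends to $0$. Suppose instead that $\pi_n\downarrow\pi>0$.

If the stack of each $x\in K$ at height $n$ begins with $\ell_k(x)$ zeros, then $W_{n+1}=0$. Given the stacks at heights less than $n$, this happens with probability at least $\delta^{W_n}$. Moreover, $\E[W_n\mid W_n>0]\leq C_k/\pi$ by (\ref{mean}). Jensen's inequality yields
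\[
\pi_n-\pi_{n+1}\geq\pi_n\,\E\big[\delta^{W_n}\mid W_n>0\big]\geq\pi\,\delta^{C_k/\pi}>0\qquad\text{for all }n,
\]
which is impossible for a convergent sequence.
\end{proof}

\subsection{Proof of positive recurrence}

\begin{prop}\label{posrec}
If $q<b/(b+1)$ and $\lambda<1/b$, the walk is positive recurrent.
\end{prop}

\begin{proof}
For each $k\geq1$, (\ref{mean}) now gives $\E[W]<\infty$. The event $\{y\in\partial K\}$ depends only on the stacks of the strict ancestors of $y$, so it is independent of $S^y_{k-1}$. Taking expectations in (\ref{split}), we get
\[
\E[S_k]\leq\E[W]\,\big(1+b\,\E[S_{k-1}]\big).
\]
By induction, $\E[S_k]<\infty$ for all $k$. The $k$th return to the root occurs no later than $\sigma_k$, and $\sigma_k\leq2S_k$ by Lemma \ref{time}.
\end{proof}

\subsection{Proof of transience when $\lambda>1/b$}

\begin{prop}\label{trlambda}
If $\lambda>1/b$, the walk is transient.
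\end{prop}

Both cases of transience rest on the next lemma.

\begin{lem}\label{seed}
If $b^n\,\P_k\{Z_n\geq k\}>1$ for some $n,k\geq1$, the walk is transient.
\end{lem}

\begin{proof}[Proof of Proposition \ref{trlambda}]
By (\ref{deflambda}), there are $n,k\geq1$ with $\P_k\{Z_n=k\}=p^{(n)}(k,k)>b^{-n}$. Lemma \ref{seed} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{seed}]
For each vertex $x$ whose height is a multiple of $n$, let
\[
D(x)\defeq\{y\in\T^x:\ |y|=|x|+n,\ \ell^x_k(y)\geq k\}.
\]
This set depends only on the stacks in $\T^x$ at heights $|x|,\ldots,|x|+n-1$, and these blocks of stacks are disjoint for distinct $x$. Hence the variables $\sharp D(x)$ are i.i.d., with mean $b^n\P_k\{Z_n\geq k\}>1$. Put $G_0\defeq\{o\}$ and $G_{m+1}\defeq\bigcup_{x\in G_m}D(x)$. Then $(\sharp G_m)_{m\geq0}$ is a supercritical Galton--Watson process, and it survives with positive probability. By (\ref{flow}) and monotonicity in the starting point, $\ell_k\geq k$ on every $G_m$. So $S_k=\infty$ on the survival event, and Proposition \ref{zeroone} gives transience.
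\end{proof}

\subsection{Proof of transience when $q\geq b/(b+1)$}\label{secq}

\begin{prop}\label{trq}
If $q\geq b/(b+1)$, the walk is transient.
\end{prop}

\begin{proof}
By Theorem \ref{main} (c), we may assume that $q=b/(b+1)$. The geometric variables which make up $Y_i$ then have mean $1$ and variance $2$. By (\ref{sandwich}) and the central limit theorem,
\begin{equation}\label{clt}
\frac{F(k)-k}{\sqrt k}\ \overset{\text{law}}{\underset{k\to\infty}{\longrightarrow}}\ \mathcal N(0,2).
\end{equation}
Take a second, independent stack. Let $F'(i)$ be the number of ones preceding its $i$th zero, and $H(k)$ the number of zeros preceding its $k$th one. Zeros and ones are equally likely beyond position $M$. Exchanging their roles in (\ref{sandwich}) therefore shows that (\ref{clt}) also holds with $H$ in place of $F$. By independence, $(F(k)-H(k))/\sqrt k$ converges in law to $\mathcal N(0,4)$.

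The events $\{F'(i)\geq k\}$ and $\{H(k)<i\}$ coincide: both say that the $k$th one comes before the $i$th zero, and both are empty for $i=0$. Consequently,
\[
\P_k\{Z_2\geq k\}=\P\{F'(F(k))\geq k\}=\P\{H(k)<F(k)\}\ \underset{k\to\infty}{\longrightarrow}\ \frac12.
\]
Since $b^2/2>1$, Lemma \ref{seed} applies with $n=2$ and $k$ large.
\end{proof}

\begin{rem}
By the coupling of Section \ref{secmono}, $\P_k\{Z_n\geq k\}$ is non-decreasing in $q$. The hypothesis of Lemma \ref{seed} thus holds in every case covered by (b). The two conditions of the theorem can therefore be merged into one: the walk is transient if and only if $b^n\P_k\{Z_n\geq k\}>1$ for some $n,k\geq1$.
\end{rem}

\end{document}
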